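# A short proof of Oshima's localization theorem for cohomological induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oshima realized cohomologically induced $(\mathfrak g,K)$-modules as sheaf cohomology on a $K$-orbit in an arbitrary homogeneous space $G/H$. We give a short proof of his theorem in full generality. The standard complex that computes cohomological induction sheafifies over the orbit. On an affine open set, its homology follows from Shapiro's lemma and the Poincaré–Birkhoff–Witt (PBW) theorem. The proof needs no derived direct images of $\mathcal D$-modules, no equivariant derived categories and no comparison of differentials.

## 1. Introduction

### 1.1. The theorem

We work over $\mathbb C$. Groups may be disconnected. Their modules are algebraic and may have infinite dimension. We write $\det$ for the top exterior power and $\mathcal U$ for the enveloping algebra, with its usual filtration $\mathcal U_p$.

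Let $i:K\to G$ be a homomorphism of linear algebraic groups with finite kernel, with $K$ reductive. Let $H\subset G$ be a closed subgroup. Put $M=i^{-1}(H)$, choose a Levi decomposition $M=L\ltimes U$, and let $u=\dim U$. We regard $\mathfrak k$ as a subalgebra of $\mathfrak g$, so that $\mathfrak m=\mathfrak k\cap\mathfrak h$. There is an immersion
$$i:Y=K/M\longrightarrow X=G/H .$$
Let $o$ be the base point. Put $\mathcal O=i^{-1}\mathcal O_X$, let $\mathcal I\subset\mathcal I_o\subset\mathcal O$ be the ideals of $Y$ and of $o$, and let $Y_p$ be the scheme $(Y,\mathcal O/\mathcal I^p)$. Differentiating the group actions on functions gives vector fields $\xi_X$ and $\eta_Y$, for $\xi\in\mathfrak g$ and $\eta\in\mathfrak k$.

Let $V$ be an $(\mathfrak h,M)$-module. Let $\mathcal V$ be an $\mathcal O$-module with a $\mathfrak g$-action satisfying $\xi(fv)=\xi_X(f)v+f\,\xi v$, and put $\mathcal V_p=\mathcal V/\mathcal I^p\mathcal V$. Following [O1, Definition 3.3], we say that $\mathcal V$ is *associated with* $V$ if each $\mathcal V_p$ is a $K$-equivariant quasi-coherent $\mathcal O_{Y_p}$-module and:

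- **(A1)** the projections $\mathcal V_p\to\mathcal V_{p-1}$ are $K$-equivariant;
- **(A2)** $\mathcal V_p$ is flat over $\mathcal O_{Y_p}$;
- **(A3)** the action maps $\mathfrak g\otimes\mathcal V_p\to\mathcal V_{p-1}$ are $K$-equivariant;
- **(A4)** the action of $\mathfrak k\subset\mathfrak g$ on $\mathcal V_p$ is the differential of the $K$-action;
- **(A5)** $\mathcal V/\mathcal I_o\mathcal V\cong V$ as $(\mathfrak h,M)$-modules.

Write $\Omega$ for canonical sheaves, and put
$$V^\sharp=V\otimes\det(\mathfrak g/\mathfrak h),\qquad \mathcal V^\sharp=i^{-1}\Omega_X^\vee\otimes_{\mathcal O}\mathcal V .$$
Then $\mathcal V^\sharp$ is associated with $V^\sharp$, because $\Omega_X^\vee$ is a $G$-equivariant line bundle with fibre $\det(\mathfrak g/\mathfrak h)$.

Let $\mathcal L$ be the $K$-equivariant line bundle on $Y$ with fibre $\det(\mathfrak k/\mathfrak l)$, where $U$ acts trivially. The identity component of $M$ acts trivially on this fibre. So $\mathcal L$ is a $\mathcal D_Y$-module, with $\eta_Y$ acting by the differential of the $K$-action. The sheaf in the theorem is
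$$\mathcal F=i^{-1}i_+\mathcal L\otimes_{\mathcal O}\mathcal V=(\mathcal L\otimes_{\mathcal O_Y}\Omega_Y)\otimes_{\mathcal D_Y}i^*\mathcal D_X\otimes_{\mathcal O}\mathcal V^\sharp .$$
The tensor product action of $\mathfrak g$ on it is
$$\xi(a\otimes D\otimes v)=a\otimes(-D\xi_X\otimes v+D\otimes\xi v).\tag{1}$$
The group $K$ acts diagonally. This makes sense because a section $D$ of $i^*\mathcal D_X$ of order at most $p$ satisfies $D\,\mathcal I^{p+1}=0$, so only the class of $v$ in $\mathcal V^\sharp_{p+1}$ matters. The induced actions on cohomology are those of [O1, Remark 4.2].

Finally, let $P_j$ be the left derived functors of
$$P=P_{\mathfrak h,L}^{\mathfrak g,K}=R(\mathfrak g,K)\otimes_{R(\mathfrak h,L)}(-),$$
where $R$ denotes the Hecke algebra of [KV]. We set $P_j=0$ for $j<0$.

**Theorem** (Oshima [O1, Theorem 4.1]). *If $\mathcal V$ is associated with $V$, then for every $s\ge0$ there is an isomorphism of $(\mathfrak g,K)$-modules*
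$$\mathrm H^s\bigl(Y,\ i^{-1}i_+\mathcal L\otimes_{i^{-1}\mathcal O_X}\mathcal V\bigr)\cong P_{u-s}\bigl(V\otimes\det(\mathfrak g/\mathfrak h)\bigr).$$

### 1.2. Earlier proofs

For twisted $\mathcal D$-modules on the full flag variety, this is the duality theorem of Hecht, Miličić, Schmid and Wolf [HMSW]. They proved it by matching two explicit complexes. Miličić and Pandžić [MP] gave a conceptual proof using equivariant derived categories. Chang [Ch] and Kitchen [Ki] treated partial flag varieties; Kitchen uses a geometric Zuckerman functor on equivariant derived categories. These results do not cover arbitrary $H$ and $V$.

To my knowledge, Oshima's is the only earlier proof of the full theorem. It follows [HMSW] and has four parts.

1. It lifts to $K/L\to G/L$, composes derived direct images of $\mathcal D$-modules, and uses a relative Spencer resolution.
2. It inserts $\mathcal V$ by a filtered projection formula.
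3. It identifies each term of the resulting complex with an induced module, using [O2, Lemmas 3.3 and 3.4].
4. It checks by a long calculation that the differential agrees with that of the standard complex.

### 1.3. What is new

The theorem is Oshima's; the contribution here is the proof. It eliminates parts 1, 2 and 4, and replaces part 3 by a single fibre computation.

Both sides of the theorem can be written using functions on $K$ with values in the $(\mathfrak g,M)$-module
$$W=\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak h)}V^\sharp .$$
This is done in Lemmas 1 and 2. The new step, Proposition 4, compares the two sides *on affine open subsets of $Y$*. The comparison map is induced by the inclusion $\bigwedge^u\mathfrak u\subset\bigwedge^u(\mathfrak k/\mathfrak l)$, and it respects $\mathfrak g$ and $K$ by naturality. To prove it bijective we may therefore forget $\mathfrak g$. A PBW filtration of $W$ then reduces the problem to Shapiro's lemma.

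Several ingredients are known.

- Lemma 1 is the homological form of the Duflo–Vergne formula [DV]; see also [KV] and [MP].
- Taking the difference of two $\mathfrak k$-actions comes from the theory of weak Harish-Chandra modules [BL]. Lemma 2 adapts Oshima's use of it on $K/L$ [O1, Lemma 4.3] to the orbit $Y$; compare also [O1, Proposition 6.1].
- Lemma 3 uses the idea of Hochschild's comparison of unipotent group cohomology with Lie algebra cohomology [Ho].
- The PBW filtration is the device used to compute $K$-types in Blattner's formula [KV, Chapter V].

All of these are proved below. Only textbook results are assumed.

## 2. Standard facts

Besides PBW, Serre's vanishing theorem and the Poincaré lemma for affine space, we use the following facts. Let $q:K\to Y$ be the quotient map, which is affine, and put $\mathcal A=q_*\mathcal O_K$.

**(F1) Homogeneous bundles** (descent along $q$; cf. [Ja, I.5]). Let $M$ act on $\mathcal A$ by right translation. Then $N\mapsto(\mathcal A\otimes N)^M$ is an exact equivalence from $M$-modules to $K$-equivariant quasi-coherent $\mathcal O_Y$-modules. Its inverse is the fibre at $o$. A section $\sigma$ corresponds to the function $k\mapsto(k^{-1}\sigma)(o)$.

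**(F2) Relative homology** [KV, Chapters II and III]. Let $(\mathfrak b,L)\subset(\mathfrak a,L)$ be pairs, with $L$ reductive. The category of $(\mathfrak a,L)$-modules has enough projectives. Restriction to $(\mathfrak b,L)$, tensoring with any module, and $\operatorname{ind}_{\mathfrak b}^{\mathfrak a}=\mathcal U(\mathfrak a)\otimes_{\mathcal U(\mathfrak b)}(-)$ are exact and preserve projectives.

The left derived functors $\mathrm H_j(\mathfrak a,L;E)$ of coinvariants are computed by the standard complex $(\bigwedge^\bullet(\mathfrak a/\mathfrak l)\otimes E)^L$. This complex is functorial in $\mathfrak a$ and $E$. Shapiro's lemma and the tensor identity $E\otimes\operatorname{ind}N\cong\operatorname{ind}(E\otimes N)$ say that the natural map
$$\mathrm H_j(\mathfrak b,L;E\otimes N)\longrightarrow\mathrm H_j(\mathfrak a,L;E\otimes\operatorname{ind}_{\mathfrak b}^{\mathfrak a}N)\tag{2}$$
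is bijective for every $(\mathfrak a,L)$-module $E$ and every $(\mathfrak b,L)$-module $N$.

Put $\delta=\det\mathfrak u$. For an $M$-module $E$, Poincaré duality for the nilpotent Lie algebra $\mathfrak u$ gives, naturally in $E$,
$$\mathrm H_j(\mathfrak m,L;E)=\mathrm H_j(\mathfrak u;E)^L\cong\bigl(\delta\otimes\mathrm H^{u-j}(\mathfrak u;E)\bigr)^L.\tag{3}$$

**(F3) Acyclic complexes.** Let $\mathcal C_\bullet$ be a bounded complex of $\Gamma$-acyclic sheaves on $Y$. Suppose its homology sheaves vanish outside degree $u$, and let $\mathcal H$ be the one in degree $u$. Then
$$\mathrm H^s(Y,\mathcal H)\cong\mathrm H_{u-s}\bigl(\Gamma(Y,\mathcal C_\bullet)\bigr),$$
naturally in the pair $(Y,\mathcal C_\bullet)$. Indeed, both sides are the hypercohomology of the complex.

## 3. The algebraic side

Let $E$ be a $(\mathfrak k,L)$-module. Sections of $\mathcal A\otimes E$ over an open set $Y'\subset Y$ are regular functions $f:q^{-1}(Y')\to E$. The pair $(\mathfrak k,L)$ acts on them by the tensor product of right translation and the action on $E$. So does $M$, if $E$ is a $(\mathfrak k,M)$-module. We write this action with a dot. **All invariants and homology groups below refer to this action.**

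Two further actions commute with it:
$$(\nu(k_0)f)(k)=f(k_0^{-1}k),\qquad(\rho(\xi)f)(k)=(\operatorname{Ad}(k)^{-1}\xi)\,f(k).\tag{4}$$
Here $k_0\in K$ and $\xi\in\mathfrak k$, and we allow $\xi\in\mathfrak g$ when $E$ is a $(\mathfrak g,L)$-module. The operator $\rho(\xi)$ commutes with the dot action because $k\mapsto\operatorname{Ad}(k)^{-1}\xi$ is an invariant element of $\mathbb C[K]\otimes\mathfrak g$.

The operator $\nu(k_0)$ moves open sets, but its differential $\nu(\eta)$ is a sheaf endomorphism. Put
$$\omega(\eta)=\nu(\eta)-\rho(\eta)\qquad(\eta\in\mathfrak k).$$

**Lemma 1.**

(a) *For every open $Y'\subset Y$, the operators $\omega(\eta)$ act by zero on $\mathrm H_j(\mathfrak k,L;\mathcal A(Y')\otimes E)$.*

(b) *For every $(\mathfrak h,L)$-module $N$, there is an isomorphism of $(\mathfrak g,K)$-modules*
$$P_j(N)\cong\mathrm H_j(\mathfrak k,L;\mathbb C[K]\otimes\operatorname{ind}_{\mathfrak h}^{\mathfrak g}N),$$
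*where $\mathfrak g$ and $K$ act on the right side by $\rho$ and $\nu$.*

*Proof.* By (F2), the homology groups in (a) and (b) are $\delta$-functors of $E$ and $N$ that vanish on projectives for $j>0$. They are therefore the left derived functors of their degree zero terms, compatibly with the natural operators $\nu$ and $\rho$. So it suffices to treat $j=0$.

(a) Take a basis $\eta_a$ of $\mathfrak k$ and write $\operatorname{Ad}(k)^{-1}\eta=\sum_a c_a(k)\eta_a$. The function $\sum_a\eta_a\cdot c_a$ is $k\mapsto\operatorname{tr}\operatorname{ad}_{\mathfrak k}(\operatorname{Ad}(k)^{-1}\eta)$, which is zero because $\mathfrak k$ is reductive. Hence (4) gives
$$\omega(\eta)f=-\sum_a c_a\,(\eta_a\cdot f)=-\sum_a\eta_a\cdot(c_af).$$
This vanishes in the coinvariants.

(b) By definition, $R(\mathfrak g,K)=R(K)\otimes_{\mathcal U(\mathfrak k)}\mathcal U(\mathfrak g)$. Here $R(K)=\mathbb C[K]\,dk$, with $dk$ the Haar measure of a maximal compact subgroup. Right multiplication on $R(K)$ by $\eta\in\mathfrak k$ is $f\mapsto-\eta\cdot f$, and by $l\in L$ it is $f\mapsto l^{-1}\cdot f$.

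Tensoring over $R(\mathfrak h,L)$ amounts to balancing the actions of $\mathfrak h$ and $L$. So $P(N)$ is the space of $(\mathfrak k,L)$-coinvariants of $\mathbb C[K]\otimes\operatorname{ind}_{\mathfrak h}^{\mathfrak g}N$. By the definition of the product in $R(\mathfrak g,K)$, left multiplication by $K$ and by $\mathfrak g$ is given by (4). ∎

## 4. The geometric side

For an $M$-module $N$, let
$$\mathcal B(N)=(\delta\otimes\mathcal A\otimes N)^M$$
be the homogeneous bundle with fibre $\delta\otimes N$. The group $K$ acts on it by $\nu$. If $E$ is a $(\mathfrak k,M)$-module, then $\rho$ and $\omega$ also act on $\mathcal B(E)$, through the factor $\mathcal A\otimes E$.

**Lemma 2.** *The sheaf $\mathcal F$ is isomorphic to the cokernel of $\omega:\mathfrak k\otimes\mathcal B(W)\to\mathcal B(W)$, with $\mathfrak g$ and $K$ acting by $\rho$ and $\nu$.*

*Proof.* Put $\mathcal W=i^*\mathcal D_X\otimes_{\mathcal O}\mathcal V^\sharp$ and $\mathcal N=\mathcal L\otimes_{\mathcal O_Y}\Omega_Y$, so that $\mathcal F=\mathcal N\otimes_{\mathcal D_Y}\mathcal W$.

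*The actions.* The bimodule $i^*\mathcal D_X^{\le p}$ of operators of order at most $p$ is a $K$-equivariant coherent sheaf on $Y\times Y_{p+1}$, supported on the diagonal. Tensoring it with the pullback of $\mathcal V^\sharp_{p+1}$ and projecting to $Y$ gives $i^*\mathcal D_X^{\le p}\otimes_{\mathcal O}\mathcal V^\sharp$. By (A1), the direct limit $\mathcal W$ of these sheaves is a $K$-equivariant quasi-coherent $\mathcal O_Y$-module.

Write $\nu$ for the $K$-actions on $\mathcal W$ and $\mathcal N$. As in (1), let $\mathfrak g$ act on $\mathcal W$ by
$$\rho(\xi)(D\otimes v)=-D\xi_X\otimes v+D\otimes\xi v .$$
These operators are $\mathcal D_Y$-linear, and (A3) gives
$$\nu(k)\rho(\xi)\nu(k)^{-1}=\rho(\operatorname{Ad}(k)\xi).\tag{5}$$
By (A4),
$$\nu(\eta)(D\otimes v)=(\eta_YD-D\eta_X)\otimes v+D\otimes\eta v .$$
Thus $\nu(\eta)-\rho(\eta)$ acts on $\mathcal W$ as $\eta_Y$. In the right $\mathcal D_Y$-module $\mathcal N$ we have $\nu(\eta)a=-a\eta_Y$. On $\mathcal N\otimes_{\mathcal O_Y}\mathcal W$, therefore,
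$$(\nu(\eta)-\rho(\eta))(a\otimes w)=a\otimes\eta_Yw-a\eta_Y\otimes w .$$
The ring $\mathcal D_Y$ is generated by $\mathcal O_Y$ and the $\eta_Y$. Hence $\mathcal F$ is the cokernel of $\nu-\rho$ on $\mathcal N\otimes_{\mathcal O_Y}\mathcal W$. It remains to identify this homogeneous bundle.

*The fibre.* The fibre of $\mathcal W$ at $o$ is $\Delta\otimes_{\mathcal O_{X,o}}\mathcal V^\sharp_o$, where $\mathcal V_o^\sharp$ is the stalk and $\Delta=\mathcal D_{X,o}/\mathcal I_o\mathcal D_{X,o}$. The order filtration of $\Delta$ satisfies
$$\Delta_p\,\mathcal I_o\subset\Delta_{p-1},\qquad \Delta_p/\Delta_{p-1}=S^p(T_oX).$$
In particular, $\Delta_p$ is killed by $\mathcal I^{p+1}$. By (A2) and (A5), the spaces $\Delta_p\otimes\mathcal V_o^\sharp$ therefore filter the fibre, with successive quotients $S^p(T_oX)\otimes V^\sharp$.

The bottom term is the $M$-module $V^\sharp$. For $\xi\in\mathfrak h$ the field $\xi_X$ vanishes at $o$, so $\rho(\xi)$ acts on this term by the given action of $\mathfrak h$. We obtain a filtered $\mathfrak g$-map from $W$ to the fibre, which is $M$-equivariant by (5).

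By PBW, its associated graded map is
$$S(\mathfrak g/\mathfrak h)\otimes V^\sharp\longrightarrow S(T_oX)\otimes V^\sharp,$$
induced by the isomorphism $\xi\mapsto-\xi_X(o)$. So the fibre of $\mathcal W$ is $W$.

The fibre of $\mathcal N$ is $\det(\mathfrak k/\mathfrak l)\otimes\det(\mathfrak k/\mathfrak m)^*\cong\delta$. By (F1), $\mathcal N\otimes_{\mathcal O_Y}\mathcal W\cong\mathcal B(W)$. By (5), the actions $\nu$ and $\rho$ become those in (4). ∎

## 5. The local comparison

Fix an affine open set $Y'\subset Y$ and put $A=\mathcal A(Y')$. For an $M$-module $N$ and a $(\mathfrak k,M)$-module $E$, define
$$B(N)=\Gamma(Y',\mathcal B(N)),\qquad Q(E)=B(E)/\omega(\mathfrak k)B(E),\qquad T_j(E)=\mathrm H_j(\mathfrak k,L;A\otimes E).$$
The functor $B$ is exact, by (F1) and because $Y'$ is affine. Hence $Q$ is right exact. All these functors commute with direct limits.

**Lemma 3.** *The group $\mathrm H_j(\mathfrak m,L;A\otimes N)$ is $B(N)$ for $j=u$, and is zero otherwise.*

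*Proof.* Call this group $S_j(N)$. By (3), $S_u=B$ and $S_j=0$ for $j>u$.

Embed $N$ in $J=\mathbb C[M]\otimes N$ as the constant functions, with $M$ acting on $\mathbb C[M]$ by right translation. The tensor product of $\mathbb C[M]$ with any $M$-module is a direct sum of copies of $\mathbb C[M]$, via $f\mapsto(m\mapsto mf(m))$. So, as a $U$-module, $A\otimes J$ is a direct sum of copies of $\mathbb C[U]$.

Now $\mathrm H^\bullet(\mathfrak u;\mathbb C[U])$ is the de Rham cohomology of the affine space $U$, which vanishes in positive degrees. By (3), $S_j(J)=0$ for $j<u$. The long exact sequence gives
$$S_j(N)=\operatorname{coker}\bigl(S_{j+1}(J)\to S_{j+1}(J/N)\bigr)\qquad(j<u).$$
This vanishes for $j=u-1$ because $B$ is exact. By descending induction, it vanishes for all $j<u$ and all $N$. ∎

For a $(\mathfrak k,M)$-module $E$, the inclusion $\mathfrak m\subset\mathfrak k$ induces a map
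$$B(E)=\mathrm H_u(\mathfrak m,L;A\otimes E)\longrightarrow\mathrm H_u(\mathfrak k,L;A\otimes E)=T_u(E).$$
This map is natural in the $(\mathfrak k,M)$-module $A\otimes E$. It therefore commutes with $\nu$, with $\rho$, and with restriction to smaller affine open sets. By Lemma 1(a), it factors through a map
$$c_E:Q(E)\longrightarrow T_u(E).$$
Call $E$ *good* if $c_E$ is bijective and $T_j(E)=0$ for $j\ne u$.

**Proposition 4.** *The module $W$ is good.*

*Proof.* **Step 1: $E=\operatorname{ind}_{\mathfrak m}^{\mathfrak k}N$ is good for every $M$-module $N$.**

By (2) and Lemma 3, $T_j(E)=0$ for $j\ne u$, and the composite
$$B(N)\longrightarrow Q(E)\xrightarrow{\ c_E\ }T_u(E)$$
is bijective. So it suffices to show that the first arrow is surjective.

The $M$-submodules $E_n=\mathcal U_n(\mathfrak k)N$ exhaust $E$, and $E_{n+1}=E_n+\mathfrak kE_n$. There is an isomorphism
$$\mathfrak k\otimes B(E_n)\cong B(\mathfrak k\otimes E_n),\qquad \eta\otimes f\longmapsto\bigl(k\mapsto\operatorname{Ad}(k)^{-1}\eta\otimes f(k)\bigr).$$
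Composing it with the action map $\mathfrak k\otimes E_n\to E_{n+1}$ gives $\eta\otimes f\mapsto\rho(\eta)f$. Since $B$ is exact, it follows that
$$B(E_{n+1})=B(E_n)+\rho(\mathfrak k)B(E_n).$$
In $Q(E)$ we have $\rho(\eta)f=\nu(\eta)f$, and $\nu(\eta)$ preserves $B(E_n)$. Thus every $B(E_n)$ has the same image in $Q(E)$ as $B(E_0)=B(N)$. This proves surjectivity.

**Step 2: extensions and increasing unions of good modules are good.**

Let $0\to E'\to E\to E''\to0$ be exact, with $E'$ and $E''$ good. The long exact sequence shows that $T_j(E)=0$ for $j\neq u$, and that
$$0\to T_u(E')\to T_u(E)\to T_u(E'')\to0$$
is exact. Since $Q$ is right exact, the snake lemma shows that $c_E$ is bijective. The claim about unions holds because $Q$ and $T_j$ commute with direct limits.

**Step 3: $W$ has an exhaustive filtration whose quotients are as in Step 1.**

Choose elements $x_a\in\mathfrak k$ giving a basis of $\mathfrak k/\mathfrak m$, and elements $z_b\in\mathfrak g$ giving a basis of $\mathfrak g/(\mathfrak k+\mathfrak h)$. Together they give a basis of $\mathfrak g/\mathfrak h$, since $\mathfrak m=\mathfrak k\cap\mathfrak h$. Let $\Xi$ be the span of the ordered monomials in the $x_a$. Put
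$$Z_p=\bigoplus_{|\beta|=p}z^\beta\otimes V^\sharp,\qquad F_p=\mathcal U_p(\mathfrak g)V^\sharp .$$
By PBW,
$$\mathcal U(\mathfrak k)=\Xi\otimes\mathcal U(\mathfrak m),\qquad W=\bigoplus_p\Xi\otimes Z_p,\qquad Z_p\subset F_p\subset Z_p\oplus\bigoplus_{r<p}\Xi\otimes Z_r .$$

Since $F_p$ is $M$-stable, $W_p=\mathcal U(\mathfrak k)F_p=\Xi F_p$ is a $(\mathfrak k,M)$-submodule of $W$. Starting from $W_{-1}=0$, induction on $p$ gives
$$F_p+W_{p-1}=Z_p\oplus W_{p-1},\qquad W_p=\bigoplus_{r\le p}\Xi\otimes Z_r .$$
So the $M$-module $N_p=(F_p+W_{p-1})/W_{p-1}$ is isomorphic to $Z_p$ as a vector space, and the natural map
$$\operatorname{ind}_{\mathfrak m}^{\mathfrak k}N_p=\Xi\otimes N_p\longrightarrow W_p/W_{p-1}$$
is bijective. By Steps 1 and 2, $W$ is good. ∎

## 6. Proof of the theorem

Consider the standard complex of the sheaf of $(\mathfrak k,L)$-modules $\mathcal A\otimes W$:
$$\mathcal C_j=\Bigl(\textstyle\bigwedge^j(\mathfrak k/\mathfrak l)\otimes\mathcal A\otimes W\Bigr)^L .$$
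It is bounded, and $\mathfrak g$ and $K$ act on it by $\rho$ and $\nu$.

Since $L$ is reductive, each $\mathcal C_j$ is a direct summand of the direct image under $q$ of a quasi-coherent sheaf on $K$. Both the map $q$ and the variety $K$ are affine. Hence $\mathcal C_j$ is $\Gamma$-acyclic.

Over an affine open set, the homology of $\mathcal C_\bullet$ is $T_\bullet(W)$. By Proposition 4, the homology sheaves vanish outside degree $u$. In degree $u$, the maps $c_W$ identify the homology sheaf with the cokernel of $\omega$ on $\mathcal B(W)$. By Lemma 2, this cokernel is $\mathcal F$. Both identifications respect $\mathfrak g$ and $K$.

Now (F3) and Lemma 1(b) give
$$\mathrm H^s(Y,\mathcal F)\cong\mathrm H_{u-s}\bigl(\Gamma(Y,\mathcal C_\bullet)\bigr)=\mathrm H_{u-s}(\mathfrak k,L;\mathbb C[K]\otimes W)\cong P_{u-s}(V^\sharp).$$
Each $\xi\in\mathfrak g$ acts as an endomorphism of $\mathcal C_\bullet$, and each $k\in K$ acts as an automorphism of the pair $(Y,\mathcal C_\bullet)$. By the naturality in (F3), the composite is an isomorphism of $(\mathfrak g,K)$-modules. ∎

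## References

Numbered statements in [O1] and [O2] refer to the arXiv versions.

[BL] J. Bernstein and V. Lunts, *Localization for derived categories of $(\mathfrak g,K)$-modules*, J. Amer. Math. Soc. 8 (1995), 819–856.

[Ch] J.-T. Chang, *Remarks on localization and standard modules: the duality theorem on a generalized flag variety*, Proc. Amer. Math. Soc. 117 (1993), 585–591.

[DV] M. Duflo and M. Vergne, *Sur le foncteur de Zuckerman*, C. R. Acad. Sci. Paris Sér. I Math. 304 (1987), 467–469.

[HMSW] H. Hecht, D. Miličić, W. Schmid and J. A. Wolf, *Localization and standard modules for real semisimple Lie groups I: The duality theorem*, Invent. Math. 90 (1987), 297–332.

[Ho] G. Hochschild, *Cohomology of algebraic linear groups*, Illinois J. Math. 5 (1961), 492–519.

[Ja] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[Ki] S. N. Kitchen, *Cohomology of standard modules on partial flag varieties*, Represent. Theory 16 (2012), 317–344; arXiv:1101.3024.

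[KV] A. W. Knapp and D. A. Vogan, Jr., *Cohomological Induction and Unitary Representations*, Princeton Univ. Press, 1995.

[MP] D. Miličić and P. Pandžić, *Equivariant derived categories, Zuckerman functors and localization*, in *Geometry and Representation Theory of Real and $p$-adic Groups*, Progr. Math. 158, Birkhäuser, 1997, 209–242.

[O1] Y. Oshima, *Localization of cohomological induction*, Publ. Res. Inst. Math. Sci. 49 (2013), 361–391; arXiv:1207.6315.

[O2] Y. Oshima, *On the restriction of Zuckerman's derived functor modules $A_{\mathfrak q}(\lambda)$ to reductive subgroups*, Amer. J. Math. 137 (2015), 1099–1138; arXiv:1107.2833.
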